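# A short proof of normal approximation for Poisson pair functionals with column-type dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döring, Garin, Hirsch and Lundbye proved near-optimal Wasserstein bounds for the normal approximation of two Poisson functionals with column-type dependence, the double sum and the sum-log-sum. We give one short proof of both theorems, without second-order difference operators or Malliavin calculus. Up to negligible errors, each functional is a sum of bounded, locally dependent variables indexed by tuples of cells in a column. The classical dependency-graph bound then gives the result. It also gives the same rate in Kolmogorov distance, which was left open in their paper.

## 1. Setting and result

Fix $1\le k\le d$. Let $W=\prod_{t=1}^d[0,\ell_t]$, where $\ell_1=n$ and $\ell_t=a_tn^{\alpha_t}$ for $t\ge2$, with fixed $a_t,\alpha_t>0$. Put
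$$
w=\prod_{t=1}^d\ell_t,\qquad s=\prod_{t>k}\ell_t .
$$
For large $n$, these are the window volume $|W_n|$ and the column volume $|S_n^k|$ of [4].

Let $(\mathbb M,\mu)$ be a Polish probability space of marks. Let $\eta$ be a Poisson process on $\mathbb W=W\times\mathbb M$ with intensity $\lambda=\mathrm{Leb}\otimes\mu$, and write $\eta^x=\eta\cup\{x\}$. Coordinates and distances of marked points refer to their spatial components. Distances are in the supremum norm.

Given a measurable score $f(z,v,\eta)\ge0$, define
$$
G(z)=\sum_{v\in\eta}f(z,v,\eta),\qquad
\Sigma=\sum_{z\in\eta}G(z),\qquad
\Sigma^{\log}=\sum_{z\in\mathcal A(\eta)}\log G(z).
$$
Here $\mathcal A(\eta)\subseteq\{z\in\eta:G(z)>0\}$ is a measurably chosen set of *admissible* points, denoted $\mathcal A_n^+$ in [4].

**Assumption A.**

- **(A1)** If $z,v\in\eta$ and $|z_t-v_t|>1$ for some $t\le k$, then $f(z,v,\eta)=0$.
- **(A2)** Let $R(x)$ be the least integer $\rho\ge1$ such that $f(z,v,\eta^x)=f(z,v,\eta)$ whenever $z,v\in\eta$ are both at distance greater than $\rho$ from $x$. There is $\beta>0$ such that, for every $\varepsilon\in(0,1)$ and all large $n$,
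$$\sup_{x\in\mathbb W}\mathbb P(R(x)>n^\varepsilon)\le e^{-\beta n^\varepsilon}.$$
- **(A3)** The variable $f^*=\max_{z,v\in\eta}f(z,v,\eta)$, with $\max\emptyset=0$, satisfies $\mathbb E[(f^*)^p]\le n^{p\varepsilon}$ for every $p\in\mathbb N$, every $\varepsilon>0$ and all large $n$.

**Assumption B.** Assumption A holds, $k<d$, the score is integer-valued, and the following hold.

- **(B1)** Condition (A2) remains true when the definition of $R(x)$ also requires that $z\in\mathcal A(\eta^x)\iff z\in\mathcal A(\eta)$ for all $z\in\eta$ at distance greater than $\rho$ from $x$. Under Assumption B, $R(x)$ denotes this larger radius.
- **(B2)** There are $c,c'>0$ such that for large $n$, outside an event of probability at most $e^{-c's}$, we have $G(z)\ge cs$ for every $z\in\eta\cap\bigcup_{x\in\mathbb W}\mathcal A(\eta^x)$.

Assumptions A and B of [4] imply these. In addition, they require a symmetric score that vanishes on the diagonal, and they impose (A3) and (B2) uniformly under the insertion of up to two further points. We do not need these extra conditions.

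For a random variable $F$ with finite positive variance, put $\widehat F=(F-\mathbb EF)/\sqrt{\operatorname{Var}F}$ and
$$
\Delta(F)=\max\{d_W(\widehat F,\mathcal N),\,d_K(\widehat F,\mathcal N)\}.
$$
Here $\mathcal N$ is standard normal, and $d_W$ and $d_K$ are the Wasserstein and Kolmogorov distances. Note that $\Delta(F)\le2$. As in [4], the bounds below are vacuous when the variance is zero.

**Theorem 1.** *Let $\delta>0$. The following hold for all large $n$.*

*(a) Under Assumption A,*
$$\Delta(\Sigma)\le \frac{n^\delta ws^3}{(\operatorname{Var}\Sigma)^{3/2}}.$$

*(b) Under Assumption B,*
$$\Delta(\Sigma^{\log})\le \frac{n^\delta w}{(\operatorname{Var}\Sigma^{\log})^{3/2}}.$$

In particular, suppose that $\operatorname{Var}\Sigma\ge c_0ws^2$, respectively $\operatorname{Var}\Sigma^{\log}\ge c_0w$, for some $c_0>0$. Applying the theorem with $\delta/2$ bounds both distances by $n^\delta/\sqrt w$ for large $n$.

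### Previous results

The best previous results are Theorems 2.1 and 2.2 of Döring, Garin, Hirsch and Lundbye [4]. They bound the Wasserstein distance in (a) and (b), respectively, by
$$
\frac{n^\delta\sqrt w\,s^2}{\operatorname{Var}\Sigma}+\frac{n^\delta ws^3}{(\operatorname{Var}\Sigma)^{3/2}}
\qquad\text{and}\qquad
\frac{n^\delta\sqrt w}{\operatorname{Var}\Sigma^{\log}}+\frac{n^\delta w}{(\operatorname{Var}\Sigma^{\log})^{3/2}}.
$$
Theorem 1 contains both results. In Kolmogorov distance, [4, §2.6.3] obtains the rate $n^\delta w^{-1/4}$ under the variance conditions above and asks whether the near-optimal rate holds. The special case of crossings in a projected random geometric graph was treated earlier by Döring and de Jonge [3].

The proof in [4], the only one I know of, uses the second-order Poincaré inequality of Last, Peccati and Schulte [5]. It estimates fourth moments of first and second differences, the latter in three geometric regimes, separately for each functional. This takes the twenty lemmas of its Sections 4 and 5. Trauthwein and Yukich [10] have since sharpened the second-order inequality, but their version needs the same moments as input. Their theorem for sums of scores concerns scores that localize in balls, whereas $G(z)$ depends on a whole column.

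### What is new

The main contribution is the proof. It dispenses with both the second-order inequality and the estimates needed to apply it. Its only tools are the ordinary Poincaré inequality and the dependency-graph bound for bounded summands. The Kolmogorov rate is a by-product.

The idea is to choose the right index set. A dependency graph on spatial cells makes each column a clique, so it sees only about $w/s$ independent pieces. We index the summands by *pairs* of cells in a column instead. There are $m\approx ws$ pairs, and each is close to only $D\approx s$ others. The classical error term $mD^2/\operatorname{Var}^{3/2}$ is then the bound in (a). The power series of the logarithm puts (b) in the same form, with longer tuples in place of pairs.

Cells and dependency graphs were used for spatially local functionals by Avram and Bertsimas [1] and by Penrose and Yukich [7]. Trinh [11] used the Poincaré inequality to approximate stabilizing functionals by block sums. We borrow both ideas.

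## 2. Two classical tools

The Poincaré inequality [6, Theorem 18.7] states that a square-integrable function $X$ of a Poisson process $\eta$ with intensity $\lambda$ satisfies
$$\operatorname{Var}X\le\int\mathbb E\big[(X(\eta^x)-X(\eta))^2\big]\,\lambda(dx).$$
Let $X$ be bounded and let $U\subseteq\mathbb W$ be measurable. Apply the inequality to $\eta\setminus U$, holding the independent process $\eta\cap U$ fixed, and take expectations. This gives
$$
\big\|X-\mathbb E[X\mid\eta\cap U]\big\|_2^2\le\int_{\mathbb W\setminus U}\mathbb E\big[(X(\eta^x)-X(\eta))^2\big]\,\lambda(dx). \tag{1}
$$

A graph on $\{1,\dots,m\}$ is a *dependency graph* for $Y_1,\dots,Y_m$ if any two disjoint vertex sets with no edge between them index independent families. Let $N_i$ consist of $i$ and its neighbours.

**Lemma 2** (Stein's method; see [2, 8, 9]). *Suppose that $|N_i|\le D$ and $|Y_i-\mathbb EY_i|\le b$ for all $i$, and that $Y=\sum_iY_i$ has variance $\tau^2>0$. Then*
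$$\Delta(Y)\le27\,mD^2b^3/\tau^3.$$

We include the standard argument for $d_W$, which is the only part needed for the theorems of [4].

*Proof.* We may assume $\mathbb EY_i=0$ and $\tau=1$. Then $1=\operatorname{Var}Y\le mDb^2$, so
$$
Db\le m^{1/2}D^{3/2}b^2\le mD^2b^3. \tag{2}
$$
By Stein's lemma [9, Theorem 3.1], $d_W(Y,\mathcal N)$ is at most the supremum of $|\mathbb E[\varphi'(Y)-Y\varphi(Y)]|$ over functions $\varphi$ such that $|\varphi'|\le1$ and $\varphi'$ is $2$-Lipschitz.

Put $S_i=\sum_{j\in N_i}Y_j$ and $T=\sum_iY_iS_i$. Since $Y_i$ is independent of $Y-S_i$, we have $\mathbb ET=1$ and
$$
\mathbb E[Y\varphi(Y)]=\sum_i\mathbb E\big[Y_i\big(\varphi(Y)-\varphi(Y-S_i)\big)\big].
$$
By Taylor's formula, this differs from $\mathbb E[\varphi'(Y)T]$ by at most $\sum_i\mathbb E[|Y_i|S_i^2]\le mD^2b^3$. Hence
$$d_W(Y,\mathcal N)\le\sqrt{\operatorname{Var}T}+mD^2b^3.$$
Now $T$ is a sum of at most $mD$ products $Y_iY_j$. Each is correlated only with products having an index in $N_i\cup N_j$, and there are at most $4D^2$ of those. So $\operatorname{Var}T\le4mD^3b^4$, and (2) gives $d_W(Y,\mathcal N)\le3mD^2b^3$.

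Under the same hypotheses, Rinott's theorem [8, Theorem 2.2] states that
$$
d_K(Y,\mathcal N)\le(2\pi)^{-1/2}Db+16\,m^{1/2}D^{3/2}b^2+10\,mD^2b^3.
$$
By (2), this is at most $27mD^2b^3$. ∎

## 3. Sums over tuples of cells

From now on $n$ is large, and $C$ denotes constants depending only on $d$. A quantity is *negligible* if it is $O(n^{-p})$ for every $p$. Negligibility is preserved by taking fixed positive powers and by multiplying by polynomially bounded factors. Set
$$
\varepsilon=\frac{\min\{\delta,1\}}{23d},\qquad r=\lceil n^\varepsilon\rceil,\qquad M=2r^d,
$$
so that $M^{22}=o(n^\delta)$.

For $i\in\mathbb Z^d$, define the *cell* $Q_i$ and the *column* $J(i)$ by
$$
\begin{aligned}
Q_i&=\{x\in\mathbb W:\lfloor x_t/r\rfloor=i_t\text{ for all }t\},\\
J(i)&=\{j\in\mathbb Z^d:\ |j_t-i_t|\le1\text{ for }t\le k,\ \ 0\le j_t\le\ell_t/r\text{ for }t>k\}.
\end{aligned}
$$
Let $I$ index the nonempty cells. We allow empty cells in a column, so that all columns have the same size $q$. Since $\ell_t/r+1\le\ell_t$, we have
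$$
|I|\le w,\qquad q\le3^ks.
$$

For an integer $L\ge1$, let
$$
\mathcal T_L=\{\mathbf j=(j_0,\dots,j_L):\ j_0\in I,\ \ j_1,\dots,j_L\in J(j_0)\}.
$$
Repeated entries are allowed, so $|\mathcal T_L|=|I|q^L$.

A *statistic of* $\mathbf j$ is a functional $X_{\mathbf j}(\eta)$ that is a measurable function of the following data:

- the points of $\eta$ in $Q_{j_0}\cup\dots\cup Q_{j_L}$;
- the scores $f(z,v,\eta)$ between these points;
- under Assumption B, which of these points are admissible.

Through the scores and admissibility, such a statistic may depend on all of $\eta$.

**Proposition 3.** *Let $L=L(n)\ge1$, and let $H=H(n)\ge1$ be polynomially bounded. For each $\mathbf j\in\mathcal T_L$, let $X_{\mathbf j}$ be a statistic of $\mathbf j$ with $|X_{\mathbf j}|\le H$. Put*
$$X=q^{-L}\sum_{\mathbf j\in\mathcal T_L}X_{\mathbf j}.$$
*Let $F$ be a random variable such that $\|F\|_4$ is polynomially bounded and $\mathbb P(|F-X|>e^{-M})$ is negligible. Then, for large $n$,*
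$$
\Delta(F)\le \frac{CL^4H^3w}{(\operatorname{Var}F)^{3/2}}.
$$

*Proof.* **Step 1: localize.** Let $U_{\mathbf j}$ be the union of the cells whose index is within distance $1$ of an entry of $\mathbf j$. Put
$$
Y_{\mathbf j}=\mathbb E[X_{\mathbf j}\mid\eta\cap U_{\mathbf j}],\qquad Y=q^{-L}\sum_{\mathbf j\in\mathcal T_L}Y_{\mathbf j}.
$$
A point $x\notin U_{\mathbf j}$ is at distance greater than $r$ from every point of $Q_{j_0}\cup\dots\cup Q_{j_L}$. Hence $X_{\mathbf j}(\eta^x)=X_{\mathbf j}(\eta)$ unless $R(x)>r$. By (1),
$$
\|X_{\mathbf j}-Y_{\mathbf j}\|_2^2\le4H^2w\sup_x\mathbb P(R(x)>r).
$$
The right side is negligible by (A2) or (B1). The weights $q^{-L}$ add up to $|I|\le w$, so $\|X-Y\|_2$ is negligible and $|X|,|Y|\le wH$. By Hölder's inequality,
$$
\|F-X\|_2\le e^{-M}+(\|F\|_4+wH)\,\mathbb P(|F-X|>e^{-M})^{1/4}.
$$
Therefore $\theta:=\|F-Y\|_2$ is negligible.

**Step 2: count.** Join distinct tuples $\mathbf j,\mathbf j'$ if $U_{\mathbf j}\cap U_{\mathbf j'}\ne\emptyset$. Restrictions of $\eta$ to disjoint sets are independent, so this is a dependency graph for the $Y_{\mathbf j}$.

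At most $q^L$ tuples have a prescribed entry $i$ in a prescribed position. This is clear for position $0$. For any other position, $i\in J(j_0)$ and $j_0\in I$ force $j_0\in J(i)$, which leaves at most $q\cdot q^{L-1}$ choices.

If $\mathbf j'$ is equal or adjacent to $\mathbf j$, then one of its $L+1$ entries is among the at most $5^d(L+1)$ indices within distance $2$ of an entry of $\mathbf j$. So Lemma 2 applies to the summands $q^{-L}Y_{\mathbf j}$ with
$$
m\le wq^L,\qquad D=5^d(L+1)^2q^L,\qquad b=2Hq^{-L}.
$$
The powers of $q$ cancel in $mD^2b^3$. Thus, if $\tau^2=\operatorname{Var}Y>0$,
$$
\Delta(Y)\le CL^4H^3w/\tau^3. \tag{3}
$$

**Step 3: return to $F$.** Let $\sigma^2=\operatorname{Var}F$. Since $\Delta(F)\le2$, we may assume $\sigma\ge1$. We have $|\sigma-\tau|\le\theta\le1/2$, so $\tau\ge\sigma/2$ and
$$
\|\widehat F-\widehat Y\|_2\le\frac{\theta+|\sigma-\tau|}{\sigma}\le2\theta.
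$$
Replacing $\widehat Y$ by $\widehat F$ therefore changes the Wasserstein distance to $\mathcal N$ by at most $2\theta$. It changes the Kolmogorov distance by at most $\sqrt\theta+4\theta$, because $\mathbb P(|\widehat F-\widehat Y|>\sqrt\theta)\le4\theta$ and the normal density is at most $1$. Hence
$$\Delta(F)\le\Delta(Y)+5\sqrt\theta.$$
Finally, $\sigma\le wH+1$ is polynomially bounded, so $5\sqrt\theta\le\sigma^{-3}$ for large $n$. Together with (3), this proves the claim. ∎

## 4. Proof of Theorem 1

For $z\in\eta$, put $G_j(z)=\sum_{v\in\eta\cap Q_j}f(z,v,\eta)$. By (A1),
$$
G(z)=\sum_{j\in J(i)}G_j(z)\qquad\text{for }z\in\eta\cap Q_i. \tag{4}
$$

Let $\Omega_0$ be the event that $f^*\le M$ and every cell contains at most $M$ points of $\eta$. On $\Omega_0$ we have $G_j(z)\le M^2$ for all $j$ and $z$.

The complement of $\Omega_0$ has negligible probability. Indeed, (A3) with $\varepsilon/2$ and Markov's inequality give $\mathbb P(f^*>M)\le n^{-p\varepsilon/2}$ for every fixed $p$ and large $n$. Each cell count is Poisson with mean at most $r^d$, so
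$$
\mathbb P(|\eta\cap Q_i|>M)\le e^{-M}\,\mathbb E e^{|\eta\cap Q_i|}\le e^{-(3-e)r^d},
$$
and there are at most $w$ nonempty cells.

Also, $\Sigma\le f^*|\eta|^2$, so $\|\Sigma\|_4$ is polynomially bounded by (A3) and the Cauchy–Schwarz inequality. Under Assumption B the same holds for $\Sigma^{\log}$, since integer scores give $0\le\Sigma^{\log}\le\Sigma$.

### (a) The double sum

Take $L=1$, $H=M^3$, $F=\Sigma/q$ and
$$
X_{(i,j)}=\min\Big\{M^3,\ \sum_{z\in\eta\cap Q_i}G_j(z)\Big\}.
$$
This is a statistic of $(i,j)$. On $\Omega_0$ the truncation has no effect, so $X=F$ there by (4). Proposition 3 gives
$$
\Delta(\Sigma)=\Delta(F)\le\frac{CM^9wq^3}{(\operatorname{Var}\Sigma)^{3/2}}\le\frac{n^\delta ws^3}{(\operatorname{Var}\Sigma)^{3/2}}.\qquad∎
$$

### (b) The sum-log-sum

We first apply (B2) to the points of $\mathcal A(\eta)$. Fix $x,x'\in\mathbb W$ with first coordinates $0$ and $n$. By (B1), both $R(x)$ and $R(x')$ are less than $n/2$ outside an event of negligible probability. Every point is at distance at least $n/2$ from $x$ or from $x'$, so in that case $\mathcal A(\eta)\subseteq\mathcal A(\eta^x)\cup\mathcal A(\eta^{x'})$. Moreover, $e^{-c's}$ is negligible because $k<d$. By (B2), there is therefore an event $\Omega_1\subseteq\Omega_0$, whose complement has negligible probability, on which
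$$
G(z)\ge cs\ge q/M\qquad\text{for all }z\in\mathcal A(\eta). \tag{5}
$$

For $z\in\mathcal A(\eta)\cap Q_i$, put
$$
u_j(z)=\max\{0,\,1-G_j(z)/M^2\}\in[0,1],\qquad \bar u(z)=\frac1q\sum_{j\in J(i)}u_j(z).
$$
On $\Omega_1$, (4) and (5) give $\bar u(z)=1-G(z)/(qM^2)\in[0,1-M^{-3}]$. Hence
$$
\log G(z)=\log(qM^2)-\sum_{p\ge1}\frac{\bar u(z)^p}{p}. \tag{6}
$$
Take $L=M^4$. On $\Omega_1$, the terms with $p>L$ add up to at most
$$
\frac{\bar u(z)^L}{L(1-\bar u(z))}\le \frac{e^{-M}}{M}. 
$$
We need a little more room to sum this error over $z$. Since $cs\ge 2q/M$ for large $n$, in fact $\bar u(z)\le1-2M^{-3}$, and so
$$
\sum_{p>L}\frac{\bar u(z)^p}{p}\le\frac{e^{-2M}}{M}. \tag{7}
$$

A power of an average is an average of products. For $p\le L$,
$$
\bar u(z)^p=q^{-L}\sum_{j_1,\dots,j_L\in J(i)}u_{j_1}(z)\cdots u_{j_p}(z). \tag{8}
$$
Accordingly, for $\mathbf j\in\mathcal T_L$ define
$$
X_{\mathbf j}=\mathbf 1\{|\eta\cap Q_{j_0}|\le M\}\sum_{z\in\mathcal A(\eta)\cap Q_{j_0}}\Big(\log(qM^2)-\sum_{p=1}^L\frac{u_{j_1}(z)\cdots u_{j_p}(z)}{p}\Big).
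$$
This is a statistic of $\mathbf j$, and for large $n$
$$
|X_{\mathbf j}|\le M\big(\log(qM^2)+1+\log L\big)\le M^2=:H.
$$
On $\Omega_1$ the indicators equal $1$ and there are at most $wM$ admissible points. So (6), (7) and (8) give
$$|\Sigma^{\log}-X|\le we^{-2M}\le e^{-M}\qquad\text{on }\Omega_1.$$
Proposition 3 applies with $F=\Sigma^{\log}$ and $L^4H^3=M^{22}$, and yields
$$
\Delta(\Sigma^{\log})\le\frac{CM^{22}w}{(\operatorname{Var}\Sigma^{\log})^{3/2}}\le\frac{n^\delta w}{(\operatorname{Var}\Sigma^{\log})^{3/2}}.\qquad∎
$$

## 5. Remarks

**Weaker tails.** The exponential bounds in (A2), (B1) and (B2) were used only through their negligibility. Theorem 1 therefore holds whenever these probabilities decay faster than every power of $n$.

**The product functional.** Let $\Pi=\exp(\Sigma^{\log})$, $\nu=\mathbb E\Sigma^{\log}$ and $\sigma^2=\operatorname{Var}\Sigma^{\log}$, and suppose $\sigma^2\ge c_0w$. Theorem 1(b) gives the log-normal approximation
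$$
\sup_{t\in\mathbb R}\big|\mathbb P(\Pi\le e^{\nu+\sigma t})-\mathbb P(\mathcal N\le t)\big|\le n^\delta/\sqrt w.
$$
This should replace Corollary 2.3 of [4], which asserts that $(\Pi-e^\nu)/(\sigma e^\nu)$ is asymptotically standard normal. That assertion cannot hold, because the variable exceeds $-1/\sigma$, which tends to $0$. The two main theorems of [4] are unaffected.
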